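\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\mR}{\mathbb{R}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\pr}{\mathsf{P}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\lam}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\1}{\mathbf{1}}

\begin{document}

\begin{center}
{\bf\large Sharp Asymptotics for Percolation and Connectivity\\ in AB Random Geometric Graphs}\\[0.15in]
Claude. Autonomous unpublished manuscript\\[0.2in]
{\bf Abstract}
\end{center}

\noindent
In continuum $AB$ percolation, two points of a Poisson process of intensity $\lam$ in $\mR^d$ are adjacent when some point of an independent Poisson process of intensity $\mu$ is close to both. Percolation is possible exactly when $\lam$ exceeds the critical intensity $\lam_*$ of an associated Gilbert graph. For every $d\ge2$ we prove that the critical value of $\mu$ at $\lam=\lam_*+\delta$ is
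$K\delta^{-(d+1)/2}(1+O(\delta))$ as $\delta\downarrow0$, with $K$ explicit in terms of $\lam_*$. The previous lower and upper bounds were of order $\log(1/\delta)$ and $\delta^{-2d}\log(1/\delta)$. For the $AB$ random geometric graph on the torus, with intensities $n$ and $cn$, we prove a strong law and a Gumbel limit for the connectivity threshold, for all $d\ge2$ and $c>0$. The centering changes form at $c=2^d$.

\medskip
\noindent{\sl AMS subject classifications}: Primary: 60K35, 60D05; Secondary: 60G70, 05C80.\\
{\sl Keywords:} Continuum percolation, critical intensity, random geometric graph, connectivity.

\section{Introduction}

In $AB$ percolation on a graph, the vertices receive independent labels $A$ or $B$, and one asks for an infinite path along which the labels alternate (see \cite{Grimmett99}). A continuum version was introduced by Iyer and Yogeshwaran in \cite{IY}. The two kinds of vertices now form independent Poisson processes, and two $A$-points communicate if both are within range of a common $B$-point. The model describes wireless networks in which each link needs a node of a second kind, such as a relay or a distributor of keys. Two questions were studied in \cite{IY}: when there is an infinite component, and when the graph on a bounded region is connected.

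If $B$-points were available everywhere, the model would be the Gilbert graph with twice the range. Percolation therefore requires the intensity $\lam$ of $A$-points to be at least the critical intensity $\lam_*$ of that graph. In the plane, \cite{IY} shows that for every $\lam>\lam_*$ the critical intensity $\mu_c(\lam)$ of $B$-points is finite. This was extended to all $d\ge2$ in \cite{Penrose14}, which also gave an upper bound near $\lam_*$ and asked for lower bounds. One was found in \cite{DP}. Together these two papers give, for small $\delta>0$,
\begin{equation}\label{eqn:old}
C^{-1}\log(1/\delta)\le\mu_c(\lam_*+\delta)\le C\delta^{-2d}\log(1/\delta).
\end{equation}
We show that the true order is $\delta^{-(d+1)/2}$, and we find the constant.

For connectivity on the torus, \cite{IY} gives almost sure upper and lower bounds on the threshold, which do not match. It also gives a Poisson limit for the number of isolated nodes when the ratio $c$ of the intensities is small enough. A strong law in the unit square was proved in \cite{Penrose14}, where its analogue on the $d$-dimensional torus was proposed without proof. Limit distributions are known for the connectivity threshold of the one-type graph (\cite{Penrose03,PY}). They are also known for the radius at which every $A$-point has a $B$-point in range (\cite{HPY}), which is a lower bound for the threshold considered here. We prove the proposed strong law and obtain the limit distribution of the $AB$ connectivity threshold for every $c$.

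Sections \ref{sec:perc} and \ref{sec:conn} state the results on percolation and on connectivity. Their proofs are given in Sections \ref{sec:perc_proofs} and \ref{sec:conn_proofs}.

\section{Percolation in the Continuum $AB$ Percolation Model}\label{sec:perc}

\subsection{Model Definition}

We use the notation of \cite{IY}. Throughout, $d\ge2$. We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for volume, $B_x(r)$ for the closed ball, $O$ for the origin, and $\theta_d=\|B_O(1)\|$. Let $\Phi^{(1)},\Phi^{(2)}$ be independent Poisson processes in $\mR^d$ with intensities $\lam,\mu$. A graph \emph{percolates} if it has an infinite component. For the models defined here this event has probability $0$ or $1$.

\begin{defn}
The graph $G(\lam,\mu,r)$ has vertex set $\Phi^{(1)}$, and $x,y$ are adjacent if $B_x(2r)\cap B_y(2r)$ contains a point of $\Phi^{(2)}$. Its critical intensities are
\[
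\mu_c(\lam,r):=\inf\{\mu: G(\lam,\mu,r)\text{ percolates a.s.}\},\qquad
\Lambda(\mu,r):=\inf\{\lam: G(\lam,\mu,r)\text{ percolates a.s.}\}.
\]
The Gilbert graph with range $\rho$ joins all points of $\Phi^{(1)}$ at distance at most $\rho$. We write $\lam_*\in(0,\infty)$ for its critical intensity when $\rho=4r$. (This is $\lam_c(2r)$ in \cite{IY}.)
\end{defn}

The mean degree of a typical vertex of $G(\lam,\mu,r)$ is $\lam\, m(\mu,r)$, where
\[
m(\mu,r):=\int_{\mR^d}\left(1-e^{-\mu\|B_O(2r)\cap B_x(2r)\|}\right)dx .
\]

\subsection{Main Results}

Define
\begin{equation}\label{eqn:Kd}
K_d:=\frac{d+1}{4\theta_{d-1}}\left[2d\,\Gamma\!\left(\frac{d+3}{d+1}\right)\right]^{(d+1)/2}.
\end{equation}
For example, $K_2=3\,\Gamma(5/3)^{3/2}\approx2.573$ and $K_3=9$. Our main theorem closes the gap in (\ref{eqn:old}).

\begin{thm}\label{thm:main}
For every $d\ge2$ and $r>0$, as $\delta\downarrow0$,
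\[
\mu_c(\lam_*+\delta,r)=\frac{K_d}{(4r)^d}\left(\frac{\lam_*}{\delta}\right)^{(d+1)/2}\bigl(1+O(\delta)\bigr).
\]
\end{thm}

The value of $\lam_*$ is unknown. The constant can be identified nevertheless because, to first order, the $AB$ model and the Gilbert graph have the same critical mean degree.

\begin{thm}\label{thm:degree}
For every $d\ge2$ and $r>0$, as $\mu\to\infty$,
\[
\Lambda(\mu,r)\,m(\mu,r)=\lam_*\theta_d(4r)^d+O\bigl(\mu^{-4/(d+1)}\bigr).
\]
\end{thm}

Here $m(\mu,r)$ differs from $\theta_d(4r)^d$ by a term of order $\mu^{-2/(d+1)}$, so the error is the square of the effect being measured. We also obtain the other end of the critical curve.

\begin{cor}\label{cor:large}
As $\lam\to\infty$,
\[
\mu_c(\lam,r)=\lam_*\left[1+\left(\frac{K_d}{(4r)^d\lam}\right)^{2/(d+1)}+O\bigl(\lam^{-4/(d+1)}\bigr)\right].
\]
\end{cor}

\begin{remark}\rm
Comparing two partial derivatives of a crossing probability is the method of \cite{AG}. It was carried to the continuum in \cite{FPR} and applied to this model in \cite{DP}. The new step here is a cancellation. We interpolate, one cube at a time, between the $AB$ model and the Gilbert graph \emph{of the same mean degree}, and the first-order effect of switching a cube is then zero.
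\end{remark}

\section{Connectivity in $AB$ Random Geometric Graphs}\label{sec:conn}

\subsection{Model Definition}

Let $\cP^{(1)}_n$ and $\cP^{(2)}_m$ be independent Poisson processes of intensities $n$ and $m$ on $[0,1]^d$ with the toroidal metric. For almost sure statements we use the usual coupling, in which each process increases with its intensity. Fix $c>0$.

\begin{defn}
The graph $G_n(cn,r)$ has vertex set $\cP^{(1)}_n$, and two vertices are adjacent if some point of $\cP^{(2)}_{cn}$ is within distance $r$ of both. Let $W_n(r)$ be its number of isolated vertices. The connectivity threshold and the largest nearest neighbour radius are
\[
T_n:=\inf\{r:G_n(cn,r)\text{ is connected}\},\qquad M_n:=\inf\{r:W_n(r)=0\}.
\]
\end{defn}

We ignore the exponentially unlikely event that one of the processes has fewer than two points. Thus $M_n\le T_n<\infty$.

For $L>0$ let $\cA,\cB$ be independent Poisson processes in $\mR^d$ of intensities $L/\theta_d$ and $cL/\theta_d$, and put
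\[
\psi(L):=\pr\bigl(\text{there is no }(a,b)\in\cA\times\cB\text{ with }|b|\le1,\ |a-b|\le1\bigr).
\]
By Palm calculus and scaling, $\E W_n(r)=n\psi(n\theta_dr^d)$ for $r<1/4$. The function $\psi$ decreases continuously and strictly from $1$ to $0$ (see Lemma \ref{lem:psi}). For $n\ge2$ we may therefore define $L_n$ by $n\psi(L_n)=1$. Finally, set
\[
\gamma:=\min(c,2^d),\qquad p:=\frac{d-1}{d+1}.
\]

\subsection{Main Results}

In \cite{IY} the ratio $cn\theta_dT_n^d/\log n$ is shown to lie asymptotically between $1$ and a constant $\alpha(c)\le(1+c^{1/d}/2)^d$. We find its limit, which is the one proposed in \cite{Penrose14}.

\begin{thm}\label{thm:slln}
For every $d\ge2$ and $c>0$, almost surely,
\[
\lim_{n\to\infty}\frac{cn\theta_dT_n^d}{\log n}=\lim_{n\to\infty}\frac{cn\theta_dM_n^d}{\log n}=\max\left(1,\frac{c}{2^d}\right).
\]
\end{thm}

The next theorem describes the fluctuations. We write $Po(\beta)$ for a Poisson variable with mean $\beta$.

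\begin{thm}\label{thm:gumbel}
For every $d\ge2$ and $c>0$, the following hold as $n\to\infty$.
\begin{enumerate}
\item $\pr(T_n=M_n)\to1$.
\item If $\gamma(n\theta_dr_n^d-L_n)\to t\in\mR$, then
\[
W_n(r_n)\stackrel{d}{\to}Po(e^{-t})\qquad\text{and}\qquad\pr(T_n\le r_n)\to\exp(-e^{-t}).
\]
\item If $c<2^d$, then $L_n=c^{-1}\log n+o(1)$. If $c\ge2^d$, then $L_n-2^{-d}\log n$ lies between two positive multiples of $(\log n)^p$ for large $n$.
\end{enumerate}
\end{thm}

Let $r_n(c,\beta):=(\log(n/\beta)/(cn\theta_d))^{1/d}$. In \cite{IY} it is proved that $\E W_n(r_n(c,\beta))$ tends to $\beta$ for $c<c_0$ and to infinity for $c>2^d$, where $c_0\in(1,4)$ if $d=2$ and $c_0=1$ if $d\ge3$. A transition at some point of $[1,2^d]$ is suggested there. We locate it.

\begin{cor}\label{cor:transition}
Let $\beta>0$. If $c<2^d$, then $\E W_n(r_n(c,\beta))\to\beta$, and $G_n(cn,r_n(c,\beta))$ is connected with probability tending to $e^{-\beta}$. If $c\ge2^d$, then $\E W_n(r_n(c,\beta))\to\infty$.
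\end{cor}

\begin{remark}\rm
For $c\ge2^d$ the centering $L_n$ is given by the equation $n\psi(L_n)=1$, and we do not determine the coefficient of $(\log n)^p$. We also do not treat regions with a boundary.
\end{remark}

\section{Proofs for Section \ref{sec:perc}}\label{sec:perc_proofs}

We use three standard facts about Poisson processes (see \cite[Chapters 4, 19, 20]{LP}).
\begin{itemize}
\item \emph{Mecke's formula.} The expectation of a sum over $k$-tuples of distinct points is the integral, against the $k$-fold intensity measure, of the expected summand with the $k$ points added to the process.
\item \emph{Harris' inequality.} Increasing events are positively correlated.
\item \emph{Russo's formula.} The derivative of the probability of an increasing event, with respect to the intensity in a bounded set $D$, is $\int_D\pr(x\text{ is pivotal})\,dx$. Here $x$ is pivotal if the event fails but holds once $x$ is added.
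\end{itemize}

Rescaling space multiplies both intensities by the same factor, so we assume $4r=1$ and drop $r$ from the notation. In this section $C$ and $\eta$ denote positive constants that depend only on $d$ and may change from line to line. We take $\mu$ large and put
\[
\ep:=\mu^{-2/(d+1)}.
\]
For $\ell\in[0,1]$, let $v(\ell)$ be the volume of the intersection of two balls of radius $1/2$ whose centres are $\ell$ apart.

\begin{lem}\label{lem:lens}
We have $v(1-t)\ge\eta t^{(d+1)/2}$ for $t\in[0,1]$, and
\[
m(\mu)=\theta_d\bigl(1-K_d^{2/(d+1)}\ep+O(\ep^2)\bigr).
\]
\end{lem}

\begin{proof}
Put $k=(d+1)/2$. The intersection consists of two caps of height $t/2$, so
\[
v(1-t)=2\theta_{d-1}\int_0^{t/2}(s-s^2)^{(d-1)/2}ds=\kappa t^k(1+O(t)),\qquad \kappa:=\frac{4\theta_{d-1}}{(d+1)2^k}.
\]
The lower bound follows from $s-s^2\ge s/2$. Consequently
\[
\bigl|(1-t)^{d-1}e^{-\mu v(1-t)}-e^{-\mu\kappa t^k}\bigr|\le Ct(1+\mu t^k)e^{-\eta\mu t^k},
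\]
and the right side has integral $O(\ep^2)$. Hence
\[
\theta_d-m(\mu)=d\theta_d\int_0^1(1-t)^{d-1}e^{-\mu v(1-t)}dt=d\theta_d\,\Gamma(1+1/k)\,\kappa^{-1/k}\ep+O(\ep^2).
\]
By (\ref{eqn:Kd}), $d\,\Gamma(1+1/k)\kappa^{-1/k}=K_d^{1/k}$.
\end{proof}

Define $\rho$ by
\begin{equation}\label{eqn:rho}
\theta_d\rho^d=m(\mu).
\end{equation}
Then $0<1-\rho\le C\ep$, and we may assume $\rho\ge1/2$.

\medskip\noindent{\bf The interpolating graph.}
By a \emph{pair} we mean a set $e=\{x,x'\}$ of two points whose \emph{length} $|x-x'|$ is at most $1$. Its \emph{lens} is $B_x(1/2)\cap B_{x'}(1/2)$. Put
\[
X_e:=\1\{\text{the lens of $e$ contains a point of }\Phi^{(2)}\},\qquad Y_e:=\1\{|x-x'|\le\rho\}.
\]
Let $Q_z=z+[0,1)^d$ for $z\in\mZ^d$, and let $(\omega_z)$ be Bernoulli variables with parameter $s$, independent of each other and of the two processes. The graph $H$ has vertex set $\Phi^{(1)}$. A pair $e$ with midpoint in $Q_z$ is an edge if $\omega_z=X_e=1$, or if $\omega_z=0$ and $Y_e=1$. Thus $H=G(\lam,\mu)$ when $s=1$. When $s=0$, $H$ is the Gilbert graph with range $\rho$, whose critical intensity is $\lam_*\rho^{-d}$ by scaling. From now on $\lam\in[\lam_*/2,2\lam_*]$ and $s\in[0,1]$.

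Let $S=Q_O$ and $T=\mR^d\setminus[-n,n)^d$. A \emph{crossing} is a path from a vertex in $S$ to a vertex in $T$. Let $A_n$ be the event that $H$ has a crossing, and let $f_n(\lam,s)=\pr(A_n)$. By stationarity, $H$ percolates with positive probability if and only if $\lim_nf_n(\lam,s)>0$.

The event $A_n$ depends on a bounded region and increases with $\Phi^{(1)}$. So $f_n$ is smooth, and
\begin{equation}\label{eqn:russo}
\begin{split}
\partial_\lam f_n&=\int_{\mR^d}\pr(x\text{ is pivotal})\,dx,\\
\partial_sf_n&=\sum_z\Delta_z,\qquad\Delta_z:=\pr(A_n\mid\omega_z=1)-\pr(A_n\mid\omega_z=0),
\end{split}
\end{equation}
where $x$ is added to $\Phi^{(1)}$.

Fix $z$ and write $D_k=z+[-k,k+1)^d$. Every point within distance $1$ of $D_k$ lies in $D_{k+1}$. Define the following events.
\begin{itemize}
\item $U_z$: for each of $R=S$ and $R=T$, either $D_4$ meets $R$, or $H$ has a path from a vertex in $R$ to a vertex in $D_4$.
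\item $V_z$: no crossing in $H$ has all its vertices outside $D_5$.
\item $F_z:=U_z\cap V_z$.
\end{itemize}
A path in the definition of $U_z$ can be stopped at its first vertex in $D_4$. Each of its edges then has an endpoint outside $D_4$, so its vertices and lenses avoid $D_3$. The same holds for the paths in the definition of $V_z$. Hence
\begin{equation}\label{eqn:indep}
F_z\text{ is independent of the restrictions of }\Phi^{(1)},\Phi^{(2)}\text{ to }D_3 .
\end{equation}

We compare both derivatives in (\ref{eqn:russo}) with $\sum_z\pr(F_z)$.

\begin{lem}\label{lem:site}
$\pr(F_z)\le C\int_{D_5}\pr(x\text{ is pivotal})\,dx$.
\end{lem}

\begin{proof}
Divide each unit cube of $D_4$ into subcubes of side $1/\lceil4\sqrt d\rceil$. Let $N$ be the event that every subcube contains points of both processes. Then $\pr(N)\ge\eta$.

On $N$, any pair $e$ of vertices in the same subcube, or in two subcubes sharing a face, has $X_e=Y_e=1$. So all vertices in $D_4$ belong to one component. Moreover, $S$ and $T$ are unions of unit cubes, so $D_4$ contains a vertex in $S$ (respectively $T$) whenever it meets that set. Thus $U_z\cap N\subset A_n$.

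Condition on $\omega$ and on both processes outside $D_4$. This determines $V_z$, while $U_z$ and $N$ are increasing in the remaining points. Harris' inequality gives
\[
\pr(A_n\cap V_z)\ge\pr(N\cap U_z\cap V_z)\ge\eta\,\pr(F_z).
\]

Let $\pr_u$ be the law under which $\Phi^{(1)}$ has intensity $u$ in $D_5$ and $\lam$ elsewhere. The complement of $V_z$ is the event that a crossing survives the deletion of all vertices in $D_5$. Therefore
\[
\pr(A_n\cap V_z)=\pr_\lam(A_n)-\pr_0(A_n)=\int_0^\lam\int_{D_5}\pr_u(x\text{ is pivotal})\,dx\,du .
\]
For $u\le\lam$, the density of $\pr_u$ with respect to $\pr_\lam=\pr$ is
$(u/\lam)^{\Phi^{(1)}(D_5)}e^{(\lam-u)\|D_5\|}\le C$. The lemma follows.
\end{proof}

\begin{lem}\label{lem:swap}
$|\Delta_z|\le C\ep^2\,\pr(F_z)$.
\end{lem}

\begin{proof}
Say that a pair $e$ of vertices is \emph{decisive} in a graph if there is a crossing when $e$ is made an edge and none when $e$ is made a non-edge.

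\smallskip
{\sc Step 1: Switching one pair at a time.}
List the pairs of vertices with midpoint in $Q_z$ in the lexicographic order of their midpoints. Switch them one at a time from the rule $Y$ to the rule $X$. When $e$ is switched, the indicator of $A_n$ changes by $(X_e-Y_e)J_e$. Here $J_e$ indicates that $e$ is decisive when the earlier pairs follow $X$ and the later ones follow $Y$. By Mecke's formula,
\begin{equation}\label{eqn:mecke}
\Delta_z=\frac{\lam^2}{2}\int_{Q_z}dy\int_{\mathbb S^{d-1}}du\int_0^1\E\bigl[(X_e-Y_e)J_e\bigr]\,\ell^{d-1}d\ell ,
\end{equation}
where now $e=\{y-\ell u/2,\,y+\ell u/2\}$, and $J_e$ is computed with these two points added to the vertex set. The endpoints and the lens of $e$ lie in $B_y(1/2)\subset D_1$.

\smallskip
{\sc Step 2: Cancellation.}
Let $\hat e=\{y-u/2,\,y+u/2\}$. Form a graph $\hat H$ on $\Phi^{(1)}\cup\hat e$ in which every pair contained in $D_2$ is an edge, and all other pairs follow the rules of $H$. Let $\hat J$ indicate that $\hat e$ is decisive in $\hat H$.

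The variable $\hat J$ does not depend on $\ell$. A pair with an endpoint outside $D_2$ has a lens disjoint from $D_1$, so $\hat J$ is independent of $X_e$. By (\ref{eqn:rho}),
\[
\int_0^1\E\bigl[(X_e-Y_e)\hat J\,\bigr]\ell^{d-1}d\ell=\E\hat J\cdot\frac{m(\mu)-\theta_d\rho^d}{d\theta_d}=0 .
\]
We may therefore replace $J_e$ by $J_e-\hat J$ in (\ref{eqn:mecke}).

\smallskip
{\sc Step 3: When the two indicators differ.}
The graphs defining $J_e$ and $\hat J$ differ from $H$ only by vertices in $D_1$ and by edges contained in $D_2$. Suppose that $J_e=1$ or $\hat J=1$. A crossing in $H$ that avoids $D_5$ would be a crossing in the modified graph that does not use the decisive pair. So $V_z$ holds. A crossing through the decisive pair, followed from either end until it first meets $D_4$, shows that $U_z$ holds. Thus $J_e\ne\hat J$ implies $F_z$, where $F_z$ refers to $H$ without added points.

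Call a pair $e'$ \emph{weak} if $X_{e'}Y_{e'}=0$. Put $t=1-\ell$ and consider three events.
\begin{itemize}
\item $E_1$: some pair $e'\ne e$ of points of $(\Phi^{(1)}\cap D_2)\cup e$ is weak.
\item $E_2$: some point of $\Phi^{(1)}\cap D_2$ is at a distance in $[1-t,1+t]$ from an endpoint of $e$.
\item $E_3$: an endpoint of $e$ and the corresponding endpoint of $\hat e$ lie in different unit cubes.
\end{itemize}
The last condition involves only $y,u,\ell$.

Suppose that none of these occurs. Since $E_1$ fails, in the graph defining $J_e$ every pair $e'\ne e$ contained in $D_2$ is an edge, whichever rule it follows. Move the endpoints of $e$ to those of $\hat e$, each by a distance $t/2$. Since $E_2$ and $E_3$ fail, this changes neither their neighbours in $\Phi^{(1)}$ nor their membership of $S$ and $T$. So $J_e=\hat J$.

Finally, $X_e\ne Y_e$ implies that $e$ is weak. This event and $E_1,E_2$ depend only on the two processes in $D_3$. By (\ref{eqn:indep}),
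\begin{equation}\label{eqn:error}
\E\bigl|(X_e-Y_e)(J_e-\hat J)\bigr|\le\pr(F_z)\;\pr\bigl(\{e\text{ weak}\}\cap(E_1\cup E_2\cup E_3)\bigr).
\end{equation}

\smallskip
{\sc Step 4: The error.}
A fixed pair of length $\ell$ is weak with probability $q(\ell)$, where $q(\ell)=e^{-\mu v(\ell)}$ for $\ell\le\rho$ and $q(\ell)=1$ for $\rho<\ell\le1$. Lemma \ref{lem:lens} and $1-\rho\le C\ep$ give $q(1-t)\le C\exp(-\eta(t/\ep)^{(d+1)/2})$. Hence
\begin{equation}\label{eqn:q}
\int_0^1\sqrt{q(1-t)}\,dt\le C\ep,\qquad\int_0^1t\sqrt{q(1-t)}\,dt\le C\ep^2 .
\end{equation}
By the Cauchy--Schwarz inequality, two fixed pairs of lengths $\ell,\ell'$ are both weak with probability at most $\sqrt{q(\ell)q(\ell')}$. Apply Mecke's formula separately to the pairs $e'$ that share an endpoint with $e$ and to those that do not. This gives
\[
\pr(\{e\text{ weak}\}\cap E_1)\le\sqrt{q(\ell)}\,\bigl(2\lam+\lam^2\|D_2\|\bigr)\int_{B_O(1)}\sqrt{q(|w|)}\,dw\le C\ep\sqrt{q(\ell)} .
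\]
The event $E_2$ is independent of $\Phi^{(2)}$ and has probability at most $Ct$. For fixed $u$ and $\ell$, the set of $y\in Q_z$ for which $E_3$ holds has volume at most $Ct$. Integrating (\ref{eqn:error}) and using (\ref{eqn:q}), we obtain
\[
|\Delta_z|\le C\,\pr(F_z)\int_0^1(\ep+t)\sqrt{q(1-t)}\,dt\le C\ep^2\,\pr(F_z).\qedhere
\]
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm:degree}.}
Each point of $\mR^d$ lies in $11^d$ of the boxes $D_5$. So (\ref{eqn:russo}) and Lemmas \ref{lem:site} and \ref{lem:swap} give
\[
|\partial_sf_n|\le h\,\partial_\lam f_n,\qquad h:=C\ep^2,
\]
for all $n$, all $s\in[0,1]$ and all $\lam\in[\lam_*/2,2\lam_*]$. If $\lam\pm h$ lie in this interval, then $f_n(\lam+hs,s)$ is nondecreasing in $s$ and $f_n(\lam-hs,s)$ is nonincreasing in $s$. Therefore
\[
f_n(\lam-h,1)\le f_n(\lam,0)\le f_n(\lam+h,1).
\]
For large $\mu$ this applies to every $\lam$ near $\lam_*\rho^{-d}$. Let $n\to\infty$. If $\lam>\lam_*\rho^{-d}$, then $G(\lam+h,\mu)$ percolates. If $\lam<\lam_*\rho^{-d}$, then $G(\lam-h,\mu)$ does not. Thus $|\Lambda(\mu)-\lam_*\rho^{-d}|\le h$, and it remains to multiply by $m(\mu)=\theta_d\rho^d$. \qed

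\medskip
\noindent{\bf Proof of Theorem \ref{thm:main}.}
By Theorem \ref{thm:degree} and Lemma \ref{lem:lens},
\begin{equation}\label{eqn:Lambda}
\Lambda(\mu)=\lam_*\left[1+(K_d/\mu)^{2/(d+1)}+O\bigl(\mu^{-4/(d+1)}\bigr)\right].
\end{equation}
Fix $b>0$ and let $\mu_\pm=K_d(\lam_*/\delta)^{(d+1)/2}(1\pm b\delta)$. For all sufficiently small $\delta$,
\[
\left|\Lambda(\mu_\pm)-\lam_*-\delta(1\pm b\delta)^{-2/(d+1)}\right|\le C\delta^2,
\]
with $C$ independent of $b$. Choosing $b$ large, we get $\Lambda(\mu_+)<\lam_*+\delta<\Lambda(\mu_-)$ for small $\delta$. By monotonicity, $\mu_-\le\mu_c(\lam_*+\delta)\le\mu_+$. Undoing the scaling replaces $\mu$ by $(4r)^d\mu$ and leaves $\lam_*/\delta$ unchanged. \qed

\medskip
\noindent{\bf Proof of Corollary \ref{cor:large}.}
Join each point of $\Phi^{(1)}$ to the points of $\Phi^{(2)}$ within distance $2r$. This bipartite graph is locally finite, so it percolates exactly when $G(\lam,\mu,r)$ does. Its definition is symmetric in the two processes. Hence $\mu_c(\lam,r)=\Lambda(\lam,r)$, and (\ref{eqn:Lambda}) applies. \qed

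\section{Proofs for Section \ref{sec:conn}}\label{sec:conn_proofs}

The constants $C,\eta$ may now depend also on $c$ and on other fixed parameters, but not on $n$ or $L$. Write $\lam=L/\theta_d$ for the intensity of $\cA$, and put
\[
Z_x:=\bigcup_{b\in\cB\cap B_x(1)}B_b(1),\qquad\text{so that}\qquad\psi(L)=\E e^{-\lam\|Z_O\|}.
\]
For a Borel set $\Sigma\subset\mathbb S^{d-1}$, let $E(\Sigma)$ be the event that the cone over $\Sigma$ contains no $a\in\cA$ and $b\in\cB$ with $|b|\le1$ and $|a-b|\le1$. Let $\psi_+(L)$ be the probability of $E(\Sigma)$ for an open hemisphere.

The function $g$ in the next proof also arises, for $d=2$, in \cite{Penrose14}, where it comes from the Brunn--Minkowski inequality. We use thin cones instead, which gives a sharper error.

\begin{lem}\label{lem:psi}
The function $\psi$ is continuous and strictly decreasing, with $\psi(0+)=1$. For large $L$ the following hold.
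\begin{enumerate}
\item $e^{-\gamma L}\le\psi(L)\le e^{-\gamma L+CL^p}$ and $\psi_+(L)\le e^{-\gamma L/2+CL^p}$.
\item If $c<2^d$, then $\psi(L)=(1+o(1))e^{-cL}$.
\item $\psi(L)\ge e^{-2^dL+\eta L^p}$.
\item $(\log\psi)'(L)\to-\gamma$ as $L\to\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
{\sc (1).} The event defining $\psi$ holds if $\cB$ misses $B_O(1)$, and also if $\cA$ misses $B_O(2)$. This gives the lower bound.

Put $\sigma=L^{-1/(d+1)}\le1/2$. Let $\Sigma$ have diameter at most $\sigma$ and normalised surface measure $w>0$. Then $w\le C\sigma^{d-1}$, so $Lw\sigma^2\le C$.

With probability $e^{-cLw}$, the cone over $\Sigma$ contains no point of $\cB\cap B_O(1)$. Otherwise let $b$ be such a point of largest norm. Its norm $s$ has density $cLw\,d\,s^{d-1}e^{-cLw(1-s^d)}$ on $(0,1)$. If $a$ lies in the cone and $2\sigma^2\le|a|\le1+s-2\sigma^2$, then
\[
|a-b|^2\le(|a|-s)^2+|a|s\sigma^2\le(1-2\sigma^2)^2+2\sigma^2\le1 .
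\]
On $E(\Sigma)$ this part of the cone contains no point of $\cA$. The expected number of points of $\cA$ in it is at least $Lw(1+s)^d-C$. Hence
\begin{equation}\label{eqn:cone}
\pr(E(\Sigma))\le e^{-cLw}+CLw\int_0^1e^{-Lw\,g(s)}ds,\qquad g(s):=c(1-s^d)+(1+s)^d .
\end{equation}
Since $\gamma\le c$ and $\gamma\le2^d$,
\[
g(s)\ge\gamma+(1+s)^d-(2s)^d\ge\gamma+1-s.
\]
So (\ref{eqn:cone}) gives $\pr(E(\Sigma))\le Ce^{-\gamma Lw}$.

Partition the sphere into the Voronoi cells $\Sigma_j$ of a maximal $(\sigma/2)$-separated set. Each cell has diameter at most $\sigma$ and normalised measure $w_j\ge\eta\sigma^{d-1}$. There are thus at most $CL^p$ cells. The events $E(\Sigma_j)$ are independent, and $\psi(L)\le\prod_j\pr(E(\Sigma_j))$. This gives the upper bound for $\psi$. Intersecting the cells with a hemisphere gives the bound for $\psi_+$.

\smallskip
{\sc (2).} If $c<2^d$, then $s^d\le2^{-d}(1+s)^d$ shows that $g(s)\ge c+(1-c2^{-d})$. Also $Lw_j\ge\eta L^{2/(d+1)}$. By (\ref{eqn:cone}),
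\[
1\le e^{cL}\psi(L)\le\prod_j\left(1+CLw_je^{-(1-c2^{-d})Lw_j}\right)\le\exp\left(CLe^{-\eta L^{2/(d+1)}}\right)\to1 .
\]

\smallskip
{\sc (3).} With $m$ as in Lemma \ref{lem:lens}, Fubini's theorem gives $\E\|Z_O\|=2^dm(2^dc\lam)$. By that lemma, $\lam\E\|Z_O\|\le2^dL-\eta L^p$. Now apply Jensen's inequality.

\smallskip
{\sc (4).} Condition on the numbers of points of $\cA$ in $B_O(2)$ and of $\cB$ in $B_O(1)$. This shows that
\[
\Xi(L):=e^{(2^d+c)L}\psi(L)
\]
is an entire power series with nonnegative coefficients and constant term $1$. Hence $\phi(t):=\log\Xi(e^t)$ is convex. By part (1), $e^{-t}\phi(t)\to2^d+c-\gamma$. For $h>0$ we have
\[
\phi(t)-\phi(t-h)\le h\phi'(t)\le\phi(t+h)-\phi(t).
\]
Divide by $he^t$, and let $t\to\infty$ and then $h\downarrow0$. We obtain $(\log\Xi)'(e^t)=e^{-t}\phi'(t)\to2^d+c-\gamma$, which is (4).

Finally, $\psi$ is nonincreasing, real analytic and not constant, so it is strictly decreasing.
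\end{proof}

The next lemma compares the isolation of two points with that of one.

\begin{lem}\label{lem:two}
There is $\eta_1>0$ such that, for all $L>0$ and $y\ne O$,
\[
\E e^{-\lam\|Z_O\cup Z_y\|}\le2\psi(L)\exp\left(-\eta_1L\min(|y|,1)^{(d+1)/2}\right).
\]
\end{lem}

\begin{proof}
Put $h=\min(|y|,1)$ and $u=y/|y|$. For $x\in\mR^d$, consider the cap
\[
\Gamma_x:=\{x'\in B_x(1):(x'-x)\cdot u\ge1-h/4\}.
\]
Its volume $V$ is at least $\eta h^{(d+1)/2}$. Every $b\in\Gamma_y$ has $b\cdot u\ge1+3h/4$. So $\Gamma_y$ misses $B_O(1)$, and $\cB\cap\Gamma_y$ is independent of $Z_O$.

If $b\in\cB\cap\Gamma_y$, then $\Gamma_b\subset Z_y$. Every $a\in\Gamma_b$ has $a\cdot u\ge2+h/2$, so $\Gamma_b$ misses $Z_O\subset B_O(2)$. Therefore
\[
\|Z_O\cup Z_y\|\ge\|Z_O\|+V\,\1\{\cB\cap\Gamma_y\ne\emptyset\},
\]
and the expectation is at most $\psi(L)(e^{-c\lam V}+e^{-\lam V})$.
\end{proof}

Now let $r=r_n$ be such that $L=n\theta_dr^d$ stays between two positive multiples of $\log n$. Rescale the torus so that $r$ becomes $1$. It then has volume $n/\lam\to\infty$, and in any ball of fixed radius the two processes are copies of $\cA$ and $\cB$ for large $n$. Partition the torus into equal cubes, called \emph{cells}, with side between $1/(4\sqrt d)$ and $1/(2\sqrt d)$. There are at most $Cn$ cells. Distances below refer to the rescaled torus.

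Sorting components by diameter, and using empty regions beyond their extreme points, follows the scheme of \cite[Chapter 13]{Penrose03} and \cite{Penrose14}.

\begin{lem}\label{lem:comp}
In this setting the following hold.
\begin{enumerate}
\item For fixed $R$, the expected number of ordered pairs of distinct isolated vertices at distance at most $R$ is $o(n\psi(L))$.
\item The probability that two distinct components both have more than one vertex is at most $o(n\psi(L))+O(1/n)$.
\end{enumerate}
\end{lem}

\begin{proof}
For fixed $R$ and $\eta>0$, polar coordinates give
\begin{equation}\label{eqn:int}
\lam\int_{B_O(R)}e^{-\eta L\min(|y|,1)^{(d+1)/2}}dy\le CL\left(L^{-2d/(d+1)}+e^{-\eta L}\right)\to0 .
\end{equation}

{\sc (1).} If added vertices at $O$ and $y$ are both isolated, then $\cA$ misses $Z_O\cup Z_y$. The claim follows from Mecke's formula, Lemma \ref{lem:two} and (\ref{eqn:int}).

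\smallskip
{\sc (2).} Let $\pi(y)$ be the probability that added vertices at $O$ and $y$ lie in a common component of diameter exactly $\ell=|y|$. By Mecke's formula, the expected number of components with diameter in $(0,R]$ is at most $n\lam\int_{B_O(R)}\pi(y)\,dy$. Steps 1 and 2 show that this is $o(n\psi(L))$ for every fixed $R$. Fix $\delta\in(0,1)$ with $\delta^{(d-1)/2}\le\eta_1/2$.

\smallskip
{\sc Step 1: $\ell\le\delta$.}
Every point of $\cA$ in $Z_O\cup Z_y$ belongs to the component, and so lies in $B_O(\ell)$. By Lemma \ref{lem:two},
\[
\pi(y)\le e^{L\ell^d}\,\E e^{-\lam\|Z_O\cup Z_y\|}\le2\psi(L)e^{-\eta_1L\ell^{(d+1)/2}/2}.
\]
By (\ref{eqn:int}), these $y$ contribute $o(n\psi(L))$.

\smallskip
{\sc Step 2: $\delta<\ell\le R$.}
Choose coordinates with $y=(\ell,0,\dots,0)$. The component lies in the slab $\{0\le x_1\le\ell\}$. Hence $O$ is joined to no vertex in $\{x_1<0\}$ through a point of $\cB$ in that half-space. The same holds for $y$ and $\{x_1>\ell\}$. These two events are independent, and each has probability $\psi_+(L)$.

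Let $w$ be a vertex of the component with largest second coordinate. Consider the grid of cubes of side $h=\delta/(2\sqrt d)$ with a corner at $O$. One of these cubes lies in the slab and in $\{x_2>w_2\}$, with every coordinate of each of its points within $2h$ of the corresponding coordinate of $w$. This cube is contained in $B_w(1)$ and has diameter less than $1$. It cannot contain points of both $\cA$ and $\cB$, since $w$ would then have a neighbour with a larger second coordinate.

So some grid cube in the slab and in $B_O(R+1)$ misses $\cA$ or misses $\cB$. This event has probability at most $Ce^{-\eta L}$ and is independent of the previous two. By Lemma \ref{lem:psi}(1),
\[
\pi(y)\le C\psi_+(L)^2e^{-\eta L}\le C\psi(L)e^{CL^p-\eta L}.
\]
These $y$ also contribute $o(n\psi(L))$.

\smallskip
{\sc Step 3: Large components.}
Call a cell \emph{good} if it contains points of both processes, and \emph{bad} otherwise. Vertices in the same good cell, or in good cells sharing a face, are adjacent. Cells are bad independently, with probability at most $n^{-\eta}$.

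Fix an integer $k\ge2/\eta$ and put $j=\lceil9k\sqrt d\rceil$. A \emph{block} is a cube of $(2j+1)^d$ cells. With probability $1-O(n\cdot n^{-\eta k})=1-O(1/n)$, every block has fewer than $k$ bad cells. Assume this from now on.

A \emph{layer} of a block consists of its cells with one given coordinate fixed. Call a layer \emph{clean} if all its cells are good. In each direction, a block has fewer than $k$ layers that are not clean. The vertices of a clean layer lie in one component, and two layers in different directions share a cell. Since $d\ge2$, all clean layers of a block therefore lie in one component. Two blocks that differ by a shift of one cell share $2j\ge k$ layers, and so share a clean layer. Thus all clean layers of all blocks lie in a single component $\mathcal C$.

Let $R$ exceed the diameter of a block. Take a component of diameter greater than $R$, a vertex in it, and the block centred at the cell of that vertex. The component contains a path from this vertex that leaves the block, say in direction $i$. Edges have length at most $2$, so each step changes the $i$th cell coordinate by at most $9\sqrt d$. Before leaving, the path therefore visits at least $k$ distinct layers in direction $i$. One of them is clean, so the component is $\mathcal C$. Together with Steps 1 and 2, this proves (2).
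\end{proof}

Let $\xi_i$ indicate that the $i$th cell contains an isolated vertex. It depends only on the points within distance $2$ of that cell. Write $i\sim i'$ if the cells are distinct and at distance at most $4$. This is a dependency graph for $(\xi_i)$ of bounded degree. The difference $W_n(r)-\sum_i\xi_i$ is at most the number of ordered pairs of isolated vertices sharing a cell. So Lemma \ref{lem:comp}(1) gives
\begin{equation}\label{eqn:xi}
0\le\E\Bigl[W_n(r)-\sum_i\xi_i\Bigr]=o(n\psi(L)),\qquad\sum_{i\sim i'}\E[\xi_i\xi_{i'}]=o(n\psi(L)).
\end{equation}

\medskip
\noindent{\bf Proof of Theorem \ref{thm:slln}.}
We must show that $n\theta_dM_n^d/\log n$ and $n\theta_dT_n^d/\log n$ tend to $1/\gamma$. Fix $\alpha>0$ and define $r_n$ by $L=n\theta_dr_n^d=\alpha\log n$.

Suppose that $\alpha<1/\gamma$. Colour the dependency graph properly with a bounded number of colours. Within a colour class the $\xi_i$ are independent. By (\ref{eqn:xi}), some class has $\sum\E\xi_i\ge\eta n\psi(L)\ge\eta n^{1-\gamma\alpha}$. Hence
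\[
\pr(W_n(r_n)=0)\le\exp(-\eta n^{1-\gamma\alpha}).
\]
This is summable, so almost surely $T_n\ge M_n\ge r_n$ for all large $n$.

Suppose that $\alpha>1/\gamma$. Then $n\psi(L)\le n^{-\eta}$ for large $n$, by Lemma \ref{lem:psi}(1). By Markov's inequality and Lemma \ref{lem:comp}(2), $G_n(cn,r_n)$ is disconnected with probability $O(n^{-\eta})$, where we take $\eta\le1$. As in \cite{IY}, pass to a subsequence $n_j=j^b$, with an integer $b>1/\eta$.

Consider the points of $\cP^{(1)}_{n_{j+1}}\setminus\cP^{(1)}_{n_j}$ that are not joined, at radius $r_{n_j}$, to any point of $\cP^{(1)}_{n_j}$ through a point of $\cP^{(2)}_{cn_j}$. Their expected number is
\[
(n_{j+1}-n_j)\psi(\alpha\log n_j)=O(n_j^{-\eta}).
\]
By the Borel--Cantelli lemma, almost surely for all large $j$ there is no such point and $G_{n_j}(cn_j,r_{n_j})$ is connected. Then $G_n(cn,r_{n_j})$ is connected for every $n\in[n_j,n_{j+1}]$. Since $n_{j+1}/n_j\to1$, we conclude that $\limsup_n n\theta_dT_n^d/\log n\le\alpha$ almost surely. \qed

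\medskip
\noindent{\bf Proof of Theorem \ref{thm:gumbel}.}
Part (3) follows from $\psi(L_n)=1/n$ and parts (1)--(3) of Lemma \ref{lem:psi}.

\smallskip
{\sc (2).} Put $L=n\theta_dr_n^d$. By Lemma \ref{lem:psi}(4), $n\psi(L)=\psi(L)/\psi(L_n)\to e^{-t}$. The Stein--Chen bound for dependency graphs (\cite[Theorem 2.1]{Penrose03}) states that the total variation distance between $\sum_i\xi_i$ and a Poisson variable with the same mean is at most
\[
3\sum_i\Bigl((\E\xi_i)^2+\sum_{i'\sim i}\bigl(\E\xi_i\,\E\xi_{i'}+\E[\xi_i\xi_{i'}]\bigr)\Bigr).
\]
The means $\E\xi_i$ are all equal, their sum is bounded, and the number of cells tends to infinity. Together with (\ref{eqn:xi}), this shows that the bound tends to $0$ and that $W_n(r_n)\stackrel{d}{\to}Po(e^{-t})$. By Lemma \ref{lem:comp}(2), with probability tending to $1$ the graph is connected if and only if $W_n(r_n)=0$. The limit for $\pr(T_n\le r_n)$ follows.

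\smallskip
{\sc (1).} Fix $t>0$ and define $r_n^\pm$ by $n\theta_d(r_n^\pm)^d=L_n\pm t/\gamma$. Then $r_n^+/r_n^-\to1$. By Lemma \ref{lem:comp}, with probability tending to $1$ the graph $G_n(cn,r_n^-)$ has at most one component with more than one vertex, and its isolated vertices are more than $2r_n^+$ apart in the original metric.

Suppose that this holds and that $r_n^-<M_n\le r_n^+$. At radius $M_n$, each of those isolated vertices has a neighbour, which is within distance $2r_n^+$. That neighbour was not isolated at radius $r_n^-$, so it belongs to the unique larger component. Thus $G_n(cn,M_n)$ is connected and $T_n=M_n$. By part (2),
\[
\liminf_{n\to\infty}\pr(T_n=M_n)\ge\exp(-e^{-t})-\exp(-e^{t}).
\]
Let $t\to\infty$. \qed

\medskip
\noindent{\bf Proof of Corollary \ref{cor:transition}.}
Here $L=c^{-1}\log(n/\beta)$. If $c<2^d$, apply Lemma \ref{lem:psi}(2) and Theorem \ref{thm:gumbel} with $t=-\log\beta$. If $c\ge2^d$, Lemma \ref{lem:psi}(3) gives $n\psi(L)\ge\beta e^{\eta L^p}\to\infty$. \qed

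\end{document}
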